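\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\YY}{{\mathfrak Y}}
\newcommand{\ZZ}{{\mathfrak Z}}
\newcommand{\WW}{{\mathfrak W}}
\newcommand{\VV}{{\mathfrak V}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\EE}{{\mathfrak E}}
\newcommand{\NN}{{\mathfrak N}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\LX}{{\rm L}\XX}
\newcommand{\IX}{\Lambda\XX}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\BV}{{\bf BV}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\title{String topology for stacks via harmonic functions}
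\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behrend, Ginot, Noohi and Xu that the
loop product, the loop coproduct and the circle action on the homology of the
free loop stack of an oriented Hurewicz stack belong to a homological conformal
field theory with positive closed boundaries. We cut surfaces into discs along
level curves and gradient lines of a harmonic function. Each disc contributes
the Gysin map of an iterated diagonal, and these maps glue over any family of
surfaces because certain negative Ext groups vanish. For differentiable stacks
the same construction gives a field theory on hidden loops.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Chas and Sullivan~\cite{CS} found that the homology of the free loop space of an
oriented manifold is a \BV-algebra. Cohen and Godin~\cite{CG} added a compatible
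coproduct, and Godin~\cite{Go} constructed operations indexed by the homology of
moduli spaces of Riemann surfaces. Classifying spaces of compact Lie groups carry
similar operations~\cite{CM,HL}.

Behrend, Ginot, Noohi and Xu~\cite{BGNX} placed both examples in one setting.
For an oriented Hurewicz stack $\XX$ of dimension $d\in\mathbb Z$, they define a
product $\star$, a coproduct $\delta$ and an operator $D$ on $H_\bullet(\LX)$.
Their main theorem \cite[\S14.2]{BGNX} says that these are part of a
$d$-dimensional homological conformal field theory without unit or counit. It
contains their Frobenius and \BV{} theorems for $\LX$. The purpose of this paper
is to give a simpler proof, under the same hypotheses (Theorem~\ref{T:main}).

For a single surface the operation is a composite of Gysin maps of the diagonal,
one for each handle. The difficulty is to treat families, in which the handle
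decomposition changes. In~\cite{BGNX} one first builds a bivariant theory for
stacks, then attaches a bivariant class to a chord diagram, and finally lifts
this class to the quotient of a mapping stack by a diffeomorphism group. We
replace these steps by three observations.

First, the Gysin class of an iterated diagonal $\XX\to\XX^r$ lies in the lowest
degree in which the relevant Ext groups can be nonzero (Section~\ref{S:Gysin}).
Identities between such classes therefore need no higher homotopies.

Second, finitely many level curves and gradient lines of a harmonic function cut
a surface into discs (Section~\ref{S:grids}). We call such a choice a
\emph{grid}. A grid survives small deformations, and a union of grids is a grid.
So grids can be chosen over any family, and any two choices can be compared. No
combinatorial model of the moduli space is needed.

Third, between two consecutive levels of a grid only iterated diagonals occur. An
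induction over a finite poset then shows that their Gysin classes glue in an
essentially unique way (Section~\ref{S:glue}). The axioms of a field theory
follow from this uniqueness (Section~\ref{S:HCFT}). In Section~\ref{S:hidden} we
apply the same construction to the inertia stack.

\smallskip

The idea of moving loops through the levels of a harmonic function is due to
Chas and Sullivan; see~\cite{Su}. Kupers~\cite{Ku} carried it out for manifolds
using B\"odigheimer's slit model of the moduli space~\cite{Bo}. These are the
closest antecedents of our argument. Bianchi~\cite{Bi} constructs a richer,
chain-level theory for Poincar\'e duality spaces from a universal property of
graph cobordisms. Like him, and like Hepworth and Lahtinen~\cite{HL}, we work
relative to a finite set of points on the incoming boundary. None of these
constructions covers a general oriented stack. That tree-shaped compositions of
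intersection products are coherent for degree reasons appears, for manifolds, in
the work of Johnson-Freyd~\cite{JF}. Gluing by the vanishing of negative Ext
groups is modelled on~\cite[\S3.2]{BBD}, and the sheaf-theoretic description of
bivariant classes is that of Fulton and MacPherson~\cite{FM}.

\subsection*{Conventions}
\addcontentsline{toc}{subsection}{Conventions}

\subsubsection*{Stacks}
A topological stack is \emph{Hurewicz} if it is presented by a groupoid whose
source and target maps are local Hurewicz fibrations. We use this only through
the gluing property that is already needed to define the loop product:
$\Map(-,\XX)$ turns the pushout of a closed cofibration of Hausdorff spaces along
a finite proper map into a fibre product~\cite[Proposition~5.1]{No}. We write
$\LX=\Map(S^1,\XX)$.

A \emph{test space} is a compact metrizable space. We regard a stack $\ZZ$ as the
category of maps $K\to\ZZ$ from test spaces. A covering of $K$ is a finite family
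of closed subsets whose interiors cover $K$. Sheaves for this topology extend
uniquely to second countable locally compact Hausdorff spaces over $\ZZ$. We call
$\YY\to\ZZ$ \emph{proper} if $K\times_\ZZ\YY$ is a test space for every test space
$K$ over $\ZZ$.

\subsubsection*{(Co)homology}
As in~\cite[\S14]{BGNX}, coefficients lie in a field $k$. Signs follow the Koszul
rule. The determinant of an $r$-dimensional vector space is placed in
cohomological degree $r$.

A \emph{presheaf} $G$ is a contravariant functor to the derived $\infty$-category
$\mathcal D(k)$. Limits are homotopy limits, and
$R\Gamma(\ZZ,G)=\lim_{K\to\ZZ}G(K)$. Taking derived sections embeds bounded below
complexes of sheaves fully faithfully into presheaves. The constant sheaf $k$
becomes the presheaf $C(K)=R\Gamma(K,k)$ of \v Cech cochains. For proper
$f\colon\YY\to\ZZ$, the complex $Rf_*k$ becomes $K\mapsto C(K\times_\ZZ\YY)$. For
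a vector space $V$ we have $C(K)\otimes V=R\Gamma(K,V)$, because $K$ is compact.
We put $\check C(\ZZ;V)=R\Gamma(\ZZ,C\otimes V)$ and denote its cohomology by
$\check H^\bullet(\ZZ;V)$. The symbol $H_\bullet$ means singular homology.

\section{Oriented stacks and Gysin maps}\label{S:Gysin}

\subsection{Oriented stacks}

Throughout, $\XX$ is an oriented Hurewicz stack of dimension $d$ in the sense
of~\cite[Introduction and \S8.3]{BGNX}. We use the following part of the
definition. The diagonal $\Delta$ is proper, since it factors through a closed
embedding into a disc bundle. It also factors as
\begin{equation}\label{eq:nns}
\XX\xrightarrow{\ 0\ }\NN\subset\EE\longrightarrow\XX\times\XX ,
\end{equation}
where $\NN$ and $\EE$ are vector bundles over $\XX$ and $\XX\times\XX$ equipped
with Thom classes, $\NN$ is open in $\EE$, and
$\operatorname{rk}\NN-\operatorname{rk}\EE=d$. The orientation class
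of~\cite{BGNX} is the Thom class of $\NN$, viewed by excision in
$H^\bullet(\EE,\EE-\XX)$.

The next lemma allows us to compute singular homology with sheaves. Its
induction on loop spaces is in the spirit of~\cite{Al}.

\begin{lem}\label{L:compare}
Let $(P,P_0)$ be a finite polyhedral pair, and let $\YY$ be a fibre of
$\Map(P,\XX)\to\Map(P_0,\XX)$.
\begin{enumerate}
\item[(a)] Every map $K\to\YY$ from a test space is, locally on $K$, homotopic to
a constant map.
\item[(b)] The natural map $\check H^\bullet(\YY;V)\to\Hom(H_\bullet(\YY),V)$ is
an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f\colon K\times P\to\XX$ be the given map and let $x_0\in K$. Pull $\EE$
back to $K\times P$ along $(x,p)\mapsto(f(x_0,p),f(x,p))$. Over the closed set
$x_0\times P\,\cup\,K\times P_0$ this map lifts to the diagonal, so
\eqref{eq:nns} gives a section there. Extend it to $K\times P$ by Tietze's
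theorem. For a small neighbourhood $U$ of $x_0$, the extension maps $U\times P$
into $\NN$. Shrink it linearly to the zero section of $\NN$ and project to the
two factors of $\XX\times\XX$. This deforms $f(x_0,-)$ and $f$, relative to
$U\times P_0$, to one and the same map.

(b) Let $Q$ be the cone of the natural map from $C\otimes V$ to the presheaf of
singular cochains with values in $V$. Both presheaves are homotopy invariant and
satisfy descent. The second computes the singular cohomology of any topological
stack: for spaces because simplices are test spaces, and in general by descent
along an atlas. So we must show that $R\Gamma(\YY,Q)=0$.

Suppose that this complex has no cohomology below degree $j$ for \emph{all}
stacks $\YY$ as in the lemma. This holds for $j=-1$. For a point $y$ of $\YY$, let
$\YY_0\to\YY$ be the endpoint map on the stack of paths starting at $y$. By (a),
$\YY$ is the disjoint union of its path components, and $\YY_0$ maps
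epimorphically onto the component $\YY^y$ of $y$. Hence
\[
R\Gamma(\YY^y,Q)=\operatorname{Tot}_q R\Gamma(\YY_q,Q),
\]
where $\YY_q$ is the $(q+1)$-fold fibre power of $\YY_0$ over $\YY$. Each $\YY_q$
is again a stack as in the lemma, with $P$ replaced by its product with the cone
on $q+1$ points. The term $q=0$ vanishes, because $\YY_0$ is contractible and
$Q(\mathrm{pt})=0$. So the totalization has no cohomology below degree $j+1$.
Taking the product over the components, we conclude by induction on $j$.
\end{proof}

The lemma applies to $\XX^n$, to $\LX^n$ and to $\Map(S^1\vee S^1,\XX)$. A Thom
class orients the fibres of a vector bundle consistently along paths. By (a), the
Thom classes of $\NN$ and $\EE$ therefore trivialize their orientation sheaves.

\subsection{The Gysin class of the diagonal}

\begin{lem}\label{L:trace}
There is a morphism $\theta\colon R\Delta_*k\to k[d]$ with the following
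property. Let $f\colon\YY\to\ZZ$ be the map
$\Delta\times\id\colon\XX\times\XX^n\to\XX^2\times\XX^n$, and let
$g\colon\WW\to\YY$ be proper. Then $\alpha\mapsto\theta\circ Rf_*\alpha$ is an
isomorphism
\[
\Ext^j_\YY(Rg_*k,k)\xrightarrow{\ \sim\ }\Ext^{j+d}_\ZZ(R(fg)_*k,k).
\]
\end{lem}

\begin{proof}
Let $\pi\colon\VV\to\BB$ be an oriented vector bundle of rank $r$, and let
$i\colon\YY\to\VV$ be a closed embedding with $\pi i$ proper. Write $R\pi_!G$ for
$K\mapsto R\Gamma_c(\VV_K,G)$, so that $R\pi_!k[r]=k$. Applying $R\pi_!$ gives a
map
\begin{equation}\label{eq:Verdier}
\RHom_\VV(i_*G,k[r])\longrightarrow\RHom_\BB(R(\pi i)_*G,k),
\end{equation}
natural in the complex of sheaves $G$ on $\YY$. It is an isomorphism for
$G=Rg_*k$. Indeed, the assertion is local on $\BB$, so we may take $\BB$ to be a
test space. By proper base change, $i_*G$ and $R(\pi i)_*G$ then come from
ordinary sheaves on the locally compact spaces $\VV$ and $\BB$. So
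\eqref{eq:Verdier} is Poincar\'e--Verdier duality: $R\pi_!$ has a right adjoint
$\pi^!$, and $\pi^!k=k[r]$ \cite[\S\S3.1, 3.3]{KS}.

Apply this to both bundles of \eqref{eq:nns}, multiplied by $\XX^n$. With
$r=\operatorname{rk}\NN$ and $G=Rg_*k$ we obtain
\[
\RHom_\YY(G,k)\cong\RHom_\NN(i_*G,k[r])\cong\RHom_\EE(i_*G,k[r])
\cong\RHom_\ZZ(Rf_*G,k[d]),
\]
the middle isomorphism being excision. By naturality in $G$, the composite is
composition with the image of $\id_k$. For $n=0$ call this image $\theta$. For
general $n$ it is the pullback of $\theta$, since all three maps commute with
pullback.
\end{proof}

Let $\YY\to\ZZ$ now be any base change of $\Delta$. Pulling back $\theta$,
tensoring with $V$ and taking sections gives
$\check H^\bullet(\YY;V)\to\check H^{\bullet+d}(\ZZ;V)$. If
Lemma~\ref{L:compare}(b) holds for $\YY$ and $\ZZ$, then by Yoneda's lemma this is
induced by a unique map
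\[
\Delta^!\colon H_\bullet(\ZZ)\longrightarrow H_{\bullet-d}(\YY).
\]
This is the Gysin map of~\cite[\S9.1]{BGNX}. Indeed, a homology class of $\ZZ$ is
carried by a finite polyhedron $K$. Over $K$, the class $\theta$ corresponds
under \eqref{eq:Verdier} to the pullback of the Thom class of $\NN$ to
$H^\bullet(\EE_K,\EE_K-K\times_\ZZ\YY)$. It acts by multiplying with this class
and integrating along the fibres of $\EE_K$. This is the transpose of the
Fulton--MacPherson product with the orientation class, which is the definition
used there.

\subsection{Iterated diagonals}

A surjection of finite sets $p\colon S\to T$ gives a proper map
$\Delta_p\colon\XX^T\to\XX^S$ and a graded line
\[
\ell(p)=\big(\det\ker(k[S]\to k[T])\big)^{\otimes d}.
\]

\begin{prop}\label{P:forest}
There are morphisms $\theta_p\colon R\Delta_{p*}k\otimes\ell(p)\to k$ with the
following properties.
\begin{enumerate}
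\item[(a)] $\Ext^j(R\Delta_{p*}k\otimes\ell(p),k)=0$ for $j<0$.
\item[(b)] $\theta_{\id}=\id$, and
$\theta_{qp}=\theta_p\circ R\Delta_{p*}\theta_q$ under
$\ell(qp)\cong\ell(p)\otimes\ell(q)$.
\item[(c)] If $p'\colon S'\to T'$ is the \emph{homotopy} pushout of $p$ along a map
$S\to S'$, then $\theta_p$ pulls back to $\theta_{p'}$ along $\XX^{S'}\to\XX^S$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a forest with vertex set $S$ whose components are the fibres of $p$. Order
and orient its edges $\epsilon_1,\dots,\epsilon_r$. Contracting them in turn
factors $\Delta_p$ into $r$ maps of the form $\Delta\times\id$.
Lemma~\ref{L:trace} identifies the group in (a) with $\check H^j(\XX^T;k)$, which
proves (a).

Let $[\epsilon_1,\dots,\epsilon_r]\colon R\Delta_{p*}k\to k[rd]$ be the composite
of the corresponding $r$ copies of $\theta$. It obeys three rules.

(i) It is unchanged if an endpoint of an edge slides along an earlier edge, since
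that edge has already been contracted.

(ii) Exchanging two edges multiplies it by $\sigma=(-1)^d$. Indeed, $\XX^T$ is the
fibre product over $\XX^S$ of the $r$ base changes of $\Delta$ given by the edges.
By the K\"unneth and projection formulas, the bracket is the tensor product of
the $r$ pullbacks of $\theta$.

(iii) Reversing an edge multiplies it by $\sigma$. To see this, use (i) and (ii)
on $\XX^3$:
\[
[12,23]=[12,13]=\sigma[13,12]=\sigma[13,32]=[32,13]=[32,12]=\sigma[12,32].
\]
By Lemma~\ref{L:trace} we may cancel the first edge. Thus $[23]=\sigma[32]$ on
$\XX^2$, and (iii) follows by pullback.

The generator $(\partial\epsilon_1)^{\otimes d}\otimes\dots\otimes
(\partial\epsilon_r)^{\otimes d}$ of $\ell(p)$ obeys the same three rules. Any two
choices of forest are related by these moves, because slides turn a tree into the
star centred at any given vertex. So we may define $\theta_p$ to take the value
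$[\epsilon_1,\dots,\epsilon_r]$ on this generator. For (b), use a forest for $qp$
that begins with a forest for $p$. The hypothesis of (c) says that the edges of a
forest for $p$, reattached to $S'$, form a forest for $p'$.
\end{proof}

\section{Grids on surfaces}\label{S:grids}

A \emph{cobordism} is a compact oriented surface $\Sigma$ whose boundary circles
are parametrized, labelled, and divided into an incoming part $\partial_-\Sigma$
and an outgoing part $\partial_+\Sigma$. Every component must meet both parts. A
\emph{family} is a bundle of cobordisms over a finite simplicial complex $B$, with
trivialized boundary.

A \emph{height function} on a family consists of a fibrewise conformal structure
and the fibrewise harmonic function $u$ that takes given constant values
$t_-<t_+$ on $\partial_-\Sigma$ and $\partial_+\Sigma$. Riemannian metrics form a
convex set. So height functions exist and, up to an affine change of $u$, any two
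are joined by one over $B\times[0,1]$. On each fibre $u$ has finitely many
critical points. They are interior, with local form
$u=\mathrm{const}+\operatorname{Re}z^j$.

A \emph{line} is a gradient trajectory running from $\partial_-\Sigma$ to
$\partial_+\Sigma$. All but finitely many trajectories are lines. For a finite set
$\Gamma$ of lines and regular values $s\le t$, put
\[
R_\Gamma(s,t)=u^{-1}[s,t]-\textstyle\bigcup\Gamma .
\]
We call $[s,t]$ \emph{$\Gamma$-short} if every component of $R_\Gamma(s,t)$ is
contractible.

\begin{lem}\label{L:regions}
Let $\Gamma\subset\Gamma'$, and let $s\le t\le t'$ be regular values.
\begin{enumerate}
\item[(a)] A subinterval of a $\Gamma$-short interval, with regular endpoints, is
$\Gamma'$-short.
\item[(b)] The map $\pi_0R_\Gamma(s,s)\to\pi_0R_\Gamma(s,t)$ is onto.
\item[(c)] $R_\Gamma(s,t')$ is the homotopy pushout of
$R_\Gamma(s,t)\leftarrow R_{\Gamma'}(t,t)\to R_{\Gamma'}(t,t')$.
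\item[(d)] $H_\bullet(u^{-1}[s,t],u^{-1}(s))\cong
H_\bullet(R_\Gamma(s,t),R_\Gamma(s,s))$, and this vanishes outside degree $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By the maximum principle, no level circle bounds a disc. So in (a) we only cut
discs along properly embedded arcs, and the pieces are discs or arcs. For (b),
follow a line downwards from a generic point. Every line has a product
neighbourhood consisting of lines. Slitting $R_\Gamma(s,t')$ along the extra lines,
from level $t'$ down to level $t$, therefore does not change its homotopy type.
This gives (c). The same neighbourhoods give the isomorphism in (d) by excision.
The vanishing holds because every component of $u^{-1}[s,t]$ meets both levels.
\end{proof}

\begin{defn}
A \emph{grid} on a fibre is a pair $(\Gamma,I)$, where $I$ is a finite set of
regular values containing $t_\pm$, such that consecutive elements of $I$ bound
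$\Gamma$-short intervals. A \emph{system of grids} on a family assigns to each
closed simplex $b$ of $B$ a set $I_b$ and a set $\Gamma_b$ of disjoint,
continuously varying lines, forming a grid on every fibre over $b$. If $a$ is a
face of $b$, we require $I_a\subset I_b$ and $\Gamma_a\subset\Gamma_b|_a$.
\end{defn}

By Lemma~\ref{L:regions}(a), a grid remains a grid when lines or regular values are
added. A system pulls back along any map $B'\to B$ that sends each simplex into a
simplex: use the smallest simplex containing the image. In particular, systems
pass to subdivisions. We shall compare two systems through a third one disjoint
from both, a device familiar from~\cite{GRW}.

\begin{lem}\label{L:grids}
A family with a height function has a system of grids after subdividing $B$.
Given finitely many systems, the new one can be chosen so that its union with each
of them is a system.
\end{lem}

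\begin{proof}
Fix $x\in B$ and work in its fibre. Choose $I$ so that each interval $[s,t]$
between consecutive elements contains at most one critical value $c$. If there is
none, take any $c\in[s,t]$. The level $u^{-1}(c)$ is a finite graph. Choose $\Gamma$
to meet every edge and every circle of these graphs. The gradient flow retracts
$R_\Gamma(s,t)$ onto $u^{-1}(c)-\bigcup\Gamma$, whose components are open stars
and arcs. So $(\Gamma,I)$ is a grid. We can choose $\Gamma$ to avoid the finitely
many lines that the given systems have over $x$.

Keep $I$ and the starting points of the lines fixed, and move $x$. On a
neighbourhood of $x$ the values stay regular, the lines persist and remain
distinct from the given ones, and the whole picture changes by an isotopy.
Subdivide $B$ until the closed star of each vertex $v$ lies in such a
neighbourhood, with grid $(\Gamma_v,I_v)$. Put
$\Gamma_b=\bigcup_{v\in b}\Gamma_v$ and $I_b=\bigcup_{v\in b}I_v$.
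\end{proof}

\section{Gluing the Gysin classes}\label{S:glue}

\subsection{The diagram of a system of grids}

Fix a family with a height function and a system of grids. Let
\[
\cE=\{(b,t): b\text{ a simplex of }B,\ t\in I_b\},
\]
ordered by $(a,s)\le(b,t)$ if $a\subset b$ and $s\le t$. For $e=(a,s)\le e'=(b,t)$
put
\[
S_e=\pi_0R_{\Gamma_a}(s,s),\qquad R_{ee'}=R_{\Gamma_a}(s,t),\qquad
\ell_e=\big(\det H_1(u^{-1}[t_-,s],\partial_-\Sigma)\big)^{\otimes d}.
\]
These are formed over the whole simplex $a$. Restricting to a face or to a fibre
is a homotopy equivalence.

For a space $R$, let $\XX^R$ be the stack whose $K$-points are the functors from
the fundamental groupoid of $R$ to $\XX(K)$. Restriction to the bottom and top
levels gives correspondences
\begin{equation}\label{eq:corr}
\XX^{S_e}\longleftarrow\XX^{R_{ee'}}\longrightarrow\XX^{S_{e'}}.
\end{equation}
By Lemma~\ref{L:regions}(c) and van Kampen's theorem, those for $e\le e'$ and
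$e'\le e''$ compose to the one for $e\le e''$. These identifications are
associative, since they come from inclusions of subsets of the family.

Call $e\le e'$ \emph{short} if the components of $R_{ee'}$ are contractible. The
left leg of \eqref{eq:corr} is then $\Delta_p$ for the surjection
$p\colon S_e\to\pi_0R_{ee'}$. Every relation in $\cE$ is a composite of short ones:
first enlarge the simplex, then raise the level step by step. So the left leg is
always proper, and we obtain functors between categories of test spaces
\[
\varphi_{ee'}\colon\XX^{S_e}\to\XX^{S_{e'}},\qquad
K\mapsto K\times_{\XX^{S_e}}\XX^{R_{ee'}}.
\]
Let $\cZ\to\cE$ be the Grothendieck construction of this diagram of categories. A
presheaf $F$ on $\cZ$ consists of presheaves $F_e$ on $\XX^{S_e}$ and homotopy
coherent transition maps $\varphi_{ee'}^*F_{e'}\to F_e$.

For short $e\le e'$, Lemma~\ref{L:regions}(d) and the exact sequence of a triple
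give $\ell_{e'}\cong\ell_e\otimes\ell(p)$. Thus $\theta_p$ defines a homotopy class
of maps
\[
\theta_{ee'}\colon\varphi_{ee'}^*(C\otimes\ell_{e'})\longrightarrow C\otimes\ell_e .
\]
By Proposition~\ref{P:forest}(a), the space of all maps between these two
presheaves is homotopy discrete. Suppose that $e\le e'\le e''$ and that $e\le e''$
is short. Then so are the other two relations, by Lemma~\ref{L:regions}(a).
Lemma~\ref{L:regions}(c) and Proposition~\ref{P:forest}(b),(c) give
\begin{equation}\label{eq:mult}
\theta_{ee''}=\theta_{ee'}\circ\varphi_{ee'}^*\theta_{e'e''}.
\end{equation}

\subsection{Existence and uniqueness}

\begin{defn}
A \emph{Gysin presheaf} is a presheaf $F$ on $\cZ$, together with equivalences
$F_e\simeq C\otimes\ell_e$, whose transition map is homotopic to $\theta_{ee'}$ for
every short $e\le e'$.
\end{defn}

If $t$ belongs to every $I_b$, we call the set of all $(b,t)$ a \emph{row} of $\cE$.

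\begin{prop}\label{P:glue}
The space of Gysin presheaves is contractible. The same holds with $\cE$ replaced
by a row.
\end{prop}

\begin{proof}
Add the elements of $\cE$ one at a time, in an order refining $\le$. Suppose that
$F$ is given on the elements preceding $e=(b,t)$. It suffices to show that the
space of extensions to $e$ is contractible.

An extension as a presheaf, with $F_e=C\otimes\ell_e$, is a map from $F_e$ to the
right Kan extension of the part already built. That is, it is a point of
\[
M=\lim_{x<e}\ \Map\big(\varphi_{xe}^*F_e,\,F_x\big).
\]
For $a\subset b$ with $t\in I_a$, let $t_a$ be the predecessor of $t$ in $I_a$. Put
\[
J=\{(a,t): a\subsetneq b,\ t\in I_a\}\ \cup\ \{(a,t_a): a\subset b,\ t\in I_a\},
\]
omitting the second set if $t=t_-$. For every $j\in J$ the relation $j<e$ is short.

We claim that $J$ is cofinal in $\{x<e\}$. By Quillen's Theorem~A
\cite[Theorem~4.1.3.1]{Lu}, we must show that $J_x=\{j\in J:j\ge x\}$ is
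contractible for each $x=(c,s)<e$. If $s=t$, then $x$ is the least element of
$J_x$. If $s<t$, let $\rho$ send both $(a,t)$ and $(a,t_a)$ to $(a,t_a)$. This is
an order-preserving self-map of $J_x$, because $t_a$ increases with $a$, and
because $s\in I_c\subset I_a$ forces $s\le t_a$. The inequalities
\[
j\ \ge\ \rho(j)\ \le\ (b,t_b)
\]
contract $J_x$, which proves the claim.

Hence $M$ is a limit over $J$ of homotopy discrete spaces. It is therefore the
\emph{set} of compatible families of homotopy classes indexed by $J$. By
\eqref{eq:mult}, the classes $\theta_{je}$ form such a family, and a Gysin presheaf
must use this one. Finally, let $x<e$ be any short relation and pick $j\in J_x$.
The transition map for $x<e$ is $\theta_{xj}\circ\varphi_{xj}^*\theta_{je}$, which
is $\theta_{xe}$ by \eqref{eq:mult}. So exactly one point of $M$ gives a Gysin
presheaf.

In a row all relations are short, and the same argument applies with $J=\{x<e\}$.
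\end{proof}

Within a row, $\varphi_{ee'}$ does not change the test space and $\theta_{ee'}$ is
the identity. So the presheaf $(e,K)\mapsto C(K)\otimes\ell_e$, with its ordinary
pullback maps, is a Gysin presheaf on the row. By the proposition, the restriction
of $F$ to a row is canonically identified with it.

\section{Homological conformal field theory and free loop stacks}\label{S:HCFT}

\subsection{Quick review and statement of the theorem}

Let $\MM_{n,m}$ be the moduli space of cobordisms with $n$ incoming and $m$
outgoing circles. It is equivalent to the disjoint union of the spaces
$B\mathrm{Diff}(\Sigma,\partial\Sigma)$, and it classifies families. It carries the
local system
\[
\ell(\Sigma)=\big(\det H_1(\Sigma,\partial_-\Sigma)\big)^{\otimes d}
\]
of homological degree $d\chi(\Sigma)$. Gluing and disjoint union make the groups
$H_\bullet(\MM_{n,m};\ell)$ the morphisms of a graded linear symmetric monoidal
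category. A \emph{$d$-dimensional non-unital, non-counital homological conformal
field theory} is a symmetric monoidal functor from this category to graded vector
spaces.

The stack $\Map(S^1\vee S^1,\XX)$ maps to $\LX\times\LX$ by restriction to the two
lobes, denoted $\iota$, and to $\LX$ by concatenation, denoted $\kappa$. These maps
are the base changes of $\Delta$ along $\mathrm{ev}_0\times\mathrm{ev}_0$ and
$(\mathrm{ev}_0,\mathrm{ev}_{1/2})$ respectively. The operations of~\cite{BGNX} are
\[
x\star y=\kappa_*\Delta^!(x\times y),\qquad \delta(x)=\iota_*\Delta^!(x),\qquad
D(x)=\mathrm{rot}_*([S^1]\times x).
\]

\begin{thm}[Behrend--Ginot--Noohi--Xu]\label{T:main}
Let $\XX$ be an oriented Hurewicz stack of dimension $d$, and let $k$ be a field.
Then $H_\bullet(\LX)$ carries a $d$-dimensional non-unital, non-counital
homological conformal field theory in which the two pairs of pants act by $\star$
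and $\delta$, and the circle of twisted cylinders acts by $D$. In particular
$(H_\bullet(\LX),\star,\delta)$ is a Frobenius algebra of degree $d$ and
$(H_{\bullet+d}(\LX),\star,D)$ is a \BV-algebra, with no unit or counit required.
\end{thm}

\subsection{Construction of the operations}\label{SS:ops}

Let $\Sigma\to B$ be a family. Choose a height function and, after subdividing, a
system of grids. Let $F$ be its Gysin presheaf.

\paragraph{Step 1: adding loops.}
For $e=(b,t)$ let $A_e$ be the graph with vertex set $S_e$ and one edge for each
line of $\Gamma_b$, joining the arcs on the two sides of that line. It is a union of
circles, dual to the subdivision of $u^{-1}(t)$ by the lines. For $e\le e'$ there is
a correspondence
\begin{equation}\label{eq:loops}
\Map(A_e,\XX)\longleftarrow\Map(A_e,\XX)\times_{\XX^{S_e}}\XX^{R_{ee'}}
\longrightarrow\Map(A_{e'},\XX).
\end{equation}
The right leg is defined as follows. On vertices it is given by \eqref{eq:corr}. An
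edge belonging to an old line keeps its path, whose endpoints are transported
upwards in $R_{ee'}$ along the two sides of the line. An edge belonging to a new
line receives a constant path, whose endpoints are identified by crossing that line
inside $R_{ee'}$.

Crossing a new line at different heights gives homotopic paths in $R_{ee'}$. So
these correspondences compose just as those in \eqref{eq:corr} do, and their
Grothendieck construction maps to $\cZ$. Pull back $F$, tensor with $V$, and take
sections over each fibre. We obtain a functor
\begin{equation}\label{eq:G}
G\colon\cE^{\rm op}\to\mathcal D(k),\qquad
G(e)=\check C(\Map(A_e,\XX);V)\otimes\ell_e ,
\end{equation}
natural in $V$.

\paragraph{Step 2: the operation of a family.}
Along a row, $G$ is induced by the maps $A_{(b,t)}\to A_{(a,t)}$ that collapse the
new edges. These maps are homotopy equivalences, and the diagram they form
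classifies the bundle $u^{-1}(t)\to B$. For $t=t_\pm$ this bundle is trivialized.
Since $A\mapsto\check C(\Map(A,\XX);V)$ is homotopy invariant, the bottom row of $G$
is the constant diagram $\check C(\LX^n;V)$. Likewise the top row is
$\check C(\LX^m;V)\otimes\ell(\Sigma)$. The relations $(b,t_-)\le(b,t_+)$ thus give a
morphism
\begin{equation}\label{eq:c}
c(\Sigma)\colon\check C(\LX^m;V)\otimes\ell(\Sigma)\longrightarrow\check C(\LX^n;V)
\end{equation}
of diagrams indexed by the simplices of $B$.

The target is constant and $k$ is a field. So the homotopy class of $c(\Sigma)$ is
the same thing as a linear map
\[
H_\bullet(B;\ell)\to
\Hom\big(\check H^\bullet(\LX^m;V),\check H^\bullet(\LX^n;V)\big).
\]
In other words it is a cohomology class on $B$, and composition of such morphisms
is the cup product. By Lemma~\ref{L:compare}(b), Yoneda's lemma in $V$ and the
K\"unneth formula, we obtain
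\[
\mu_\Sigma\colon H_\bullet(B;\ell)\otimes H_\bullet(\LX)^{\otimes n}
\longrightarrow H_\bullet(\LX)^{\otimes m}.
\]

\paragraph{Step 3: independence of choices.}
If we pull back the family, the height function and the grids along $B'\to B$, then
$F$ pulls back to a Gysin presheaf. By Proposition~\ref{P:glue}, the class
$c(\Sigma)$ is therefore natural. In particular it is invariant under subdivision,
and two choices give the same class if they occur at the two ends of a choice over
$B\times[0,1]$.

This is the case when one system of grids is contained in another. Triangulate
$B\times[0,1]$ so that the projection to $B$ is simplicial, and use the smaller
system on the simplices of $B\times0$ and the larger one on all other simplices. By
Lemma~\ref{L:grids}, any two systems for one height function are joined by a zigzag
of inclusions after subdivision. So $c(\Sigma)$ does not depend on the grids. Any
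two height functions are joined over $B\times[0,1]$, where Lemma~\ref{L:grids}
provides a system of grids. So $c(\Sigma)$ depends only on the family.

Homology classes of $\MM_{n,m}$, and relations between them, are carried by finite
complexes. Hence the maps $\mu_\Sigma$ define
\[
\mu\colon H_\bullet(\MM_{n,m};\ell)\longrightarrow
\Hom\big(H_\bullet(\LX)^{\otimes n},H_\bullet(\LX)^{\otimes m}\big).
\]

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}

\paragraph{i) Gluing.}
Let $\Sigma_1$ and $\Sigma_2$ be composable families over the same base $B$. We
first choose height functions that match, using harmonic functions with logarithmic
poles as in~\cite{GW}. Give weight $1$ to each circle along which we glue. Give
positive weights to the other boundary circles, so that on each component of
$\Sigma_i$ the incoming and outgoing weights have equal sums. This is possible
because each component has circles of both kinds.

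Cap off the boundary circles with discs and choose conformal structures. On each
component there is a harmonic function $u_i$ with singularity $w\log|z|$ at the
centre of each incoming disc and $-w\log|z|$ at the centre of each outgoing disc,
where $w$ is the weight. It is unique, and continuous over $B$, once we require it
to vanish at the base point of the first boundary circle of that component. For $T$
large, $\{|u_i|\le T\}$ is a family isomorphic to $\Sigma_i$, with height function
$u_i$.

The conjugate differential of $u_i$ gives length $2\pi$ to each circle along which
we glue. Glue by the length-preserving maps that match the base points. The result
is isomorphic to $\Sigma_2\circ\Sigma_1$, because the group of based
orientation-preserving diffeomorphisms of a circle is contractible. The functions
$u_1$ and $u_2+2T$, with their local conjugates, give conformal charts across the
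seam. Together they form a height function on $\Sigma_2\circ\Sigma_1$.

Choose a system of grids with $T\in I_b$ for all $b$. It restricts to systems on
$\Sigma_1$ and on $\Sigma_2$. The restriction of $F$ to $\{t\le T\}$ is a Gysin
presheaf for $\Sigma_1$. Its restriction to $\{t\ge T\}$ is a Gysin presheaf for
$\Sigma_2$, tensored with $\ell(\Sigma_1)$. The morphism \eqref{eq:c} factors through
the row $t=T$, so $c(\Sigma_2\circ\Sigma_1)$ is the cup product of $c(\Sigma_1)$ and
$c(\Sigma_2)$. Now take $B=B_1\times B_2$, with $\Sigma_i$ pulled back from $B_i$, and
evaluate on a cross product. This gives
$\mu(\alpha_2\circ\alpha_1)=\mu(\alpha_2)\circ\mu(\alpha_1)$.

\paragraph{ii) Cylinders.}
Suppose that the fibres are unions of cylinders. Then $u$ has no critical points,
every relation in $\cE$ is short, and every $\theta_{ee'}$ is the identity. So $F=C$
with its ordinary pullback maps, and $c(\Sigma)$ is induced by the family of
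diffeomorphisms $\partial_-\Sigma\to\partial_+\Sigma$ given by the gradient flow.
Hence identity cobordisms act by the identity, and permutation cobordisms permute
the tensor factors. For the circle of twisted cylinders, the diffeomorphism runs
once through the rotations of $S^1$. Its fundamental class therefore acts by $D$.

\paragraph{iii) Disjoint union.}
We have $\Sigma_1\sqcup\Sigma_2=(\id\sqcup\Sigma_2)\circ(\Sigma_1\sqcup\id)$. By i)
and ii), it suffices to show that adding one trivial cylinder to $\Sigma$ replaces
$\mu_\Sigma$ by $\mu_\Sigma\otimes\id$.

Put a single fixed line on the cylinder. Each $S_e$ gains one point. By
Proposition~\ref{P:forest}(c), the pullback of $F$ along the projections
$\XX^{S_e}\times\XX\to\XX^{S_e}$ is a Gysin presheaf for the new family. Every stack
in \eqref{eq:loops} is multiplied by $\LX$. Restrict sections to the test spaces
$K\times\Delta^j$, where $K\to\Map(A_e,\XX)$ and $\Delta^j\to\LX$ is a singular
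simplex, and use the equivalences $F(K)\to F(K\times\Delta^j)$. This gives a map from
the new diagram \eqref{eq:G} to the singular cochains of $\LX$ with coefficients in
the old one. It is natural in $e$, and under Lemma~\ref{L:compare}(b) it is the
K\"unneth isomorphism. The claim follows, and $\mu$ is a symmetric monoidal functor.

\paragraph{iv) Pairs of pants.}
On a pair of pants, $u$ has one critical point, and its critical level is a figure
eight. Take one line through each lobe, and $I=\{t_-,t_+\}$. The complement of the
two lines is a disc. It meets $\partial_-\Sigma$ in two arcs, and an ordering of these
fixes a generator of $\ell(\Sigma)$. The poset $\cE$ has two elements $e<e'$, with
transition map $\theta$. The middle term of \eqref{eq:loops} is
$\Map(S^1\vee S^1,\XX)$.

If there are two incoming circles, $A_e$ consists of two circles with one vertex
each, and $A_{e'}$ is one circle with two vertices. The legs of \eqref{eq:loops} are
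then $\iota$ and $\kappa$, so the operation is $\star$. If there is one incoming
circle, the two graphs are exchanged and the operation is $\delta$.

Finally, the Frobenius relations hold because their two sides are given by
diffeomorphic cobordisms. The genus zero cobordisms with one outgoing circle form an
operad equivalent to the framed little discs operad, whose homology is the \BV{}
operad~\cite{Ge}. On these cobordisms, twisting by $\ell$ amounts to shifting the
grading by $d$. This gives the \BV{} relations and completes the proof.\qed

\section{Hidden loops}\label{S:hidden}

The inertia stack $\IX$ is the stack $\XX^{S^1}$ of Section~\ref{S:glue}.
In~\cite[\S\S11--12]{BGNX} its Frobenius structure is treated separately from the
field theory. For differentiable stacks, our construction covers it as well.

\begin{cor}
Let $\XX$ be an oriented differentiable stack of dimension $d$. Then
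$H_\bullet(\IX)$ carries a $d$-dimensional non-unital, non-counital homological
conformal field theory extending the hidden loop product and coproduct. The canonical
map $\IX\to\LX$ induces a morphism of field theories, and in particular of Frobenius
algebras.
\end{cor}

\begin{proof}
A differentiable stack with proper diagonal is locally of the form $[U/H]$, where
$H$ is a compact Lie group and $U$ is an invariant open subset of a
representation~\cite{CrS}. So $\IX$ is locally the quotient by $H$ of
$\{(h,v)\in H\times U:hv=v\}$. This is an open subset of a real algebraic set, hence
locally contractible. Sheaf and singular cohomology agree on such spaces. By descent,
the conclusion of Lemma~\ref{L:compare}(b) holds for all powers of $\IX$.

Now replace $\Map(A_e,\XX)$ by $\XX^{A_e}\simeq(\IX)^{\pi_0A_e}$ in
Sections~\ref{SS:ops} and~\ref{SS:proof}, keeping the same presheaf $F$. The edges then
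carry isomorphisms in place of paths, and the arguments are unchanged. In iv) the
middle term becomes $\IX\times_\XX\IX$, and the two legs are the base changes of
$\Delta$ that define the hidden loop product and coproduct. The maps
$\XX^{A_e}\to\Map(A_e,\XX)$ given by constant paths lie over $\XX^{S_e}$ and commute
with the correspondences \eqref{eq:loops}. They therefore intertwine all the
operations.
\end{proof}

Differentiability is used here only to compare sheaf and singular cohomology on
powers of $\IX$. It plays no role in Theorem~\ref{T:main}.

\end{document}
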